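\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{MnSymbol}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}
\newcommand{\Los}{\L o\'s}

\setenumerate[1]{label={(\arabic*)}}

\begin{document}

\title{\Los's Theorem Shows That Infinitary Logic\\ Saves No Quantifier Alternations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
If a finitary first-order formula can be rewritten in $\mc{L}_{\infty,\omega}$ with $n$ alternating blocks of quantifiers, then it can be rewritten finitarily with $n$ such blocks. This theorem of Harrison-Trainor and Kretschmer, which goes back to Keisler, has been proved with forcing and with saturated models. We prove it by one short induction on formulas and one application of \Los's theorem. The proof works over any finitary theory in any signature, and it exhibits the finitary formula.
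\end{abstract}

\section{Introduction}\label{section:introduction}

The subject of this paper is the cost, in quantifiers, of defining a first-order property. The infinitary logic $\mc{L}_{\infty,\omega}$ permits conjunctions and disjunctions over arbitrary sets of formulas, and so it defines many properties that finitary logic $\mc{L}_{\omega,\omega}$ cannot. One may ask whether it also gives cheaper definitions of the properties that finitary logic can already define.

We measure cost by the classes $\exists_n$ and $\forall_n$. These allow $n$ alternating blocks of quantifiers, the outermost being existential and universal respectively. Conjunctions and disjunctions are free of charge, however large they are and wherever they occur.

For $n=1$ there is a quick answer. An infinitary $\exists_1$ formula stays true when we pass to a superstructure, and by the \Los--Tarski theorem a finitary formula with this property has a finitary $\exists_1$ equivalent. Harrison-Trainor and Kretschmer \cite[Theorem 1.1]{HTK22} showed that the answer is the same for every $n$.

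\begin{restatable}{theorem}{maintheorem}\label{theorem:main}
Let $\Gamma$ be one of the classes $\exists_n$, $\forall_n$, and let $T$ be a finitary theory. Suppose that a finitary formula $\varphi(\ol{x})$ is equivalent over $T$ to an $\mc{L}_{\infty,\omega}$ formula $\psi(\ol{x})$ in $\Gamma$. Then $\varphi$ is equivalent over $T$ to a finitary formula in $\Gamma$.
\end{restatable}

\noindent Their proof develops strong and weak forcing with elementary extensions, builds generic structures, shows that forcing is definable, and ends with a preservation theorem for finitary $\exists_n$ formulas. For the narrower classes $\Pi_n$, in which infinite connectives count as quantifiers, the result had been obtained by Keisler \cite[Corollary 3.4]{Kei65} using games and saturated models.\footnote{For the contents of Keisler's paper we rely on the account in \cite{AGLRZ24}.} Andrews, Gonzalez, Lempp, Rossegger, and Zhu \cite{AGLRZ24} gave a third proof, for $\Pi_n$ formulas of $\mc{L}_{\omega_1,\omega}$, based on iterated priority constructions.

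The shortest earlier route that we know is a streamlined argument with saturated models, in the spirit of Keisler and of Karp \cite{Kar65}, which we regard as folklore. First one builds $\omega$-saturated elementary extensions, by compactness and elementary chains. Next one shows by induction, realizing a type at each quantifier, that infinitary $\exists_n$ formulas pass from one $\omega$-saturated structure to another whenever the finitary ones do. Finally one applies compactness twice more to extract a single formula.

Our proof keeps an induction of about the same length and does without the machinery around it. We attach to $\psi$ certain \emph{finite} sets $\Delta_i(\psi)$ of finitary formulas in $\Gamma$, and show that $\psi$ passes from one ultraproduct to another if the formulas of $\Delta_i(\psi)$ pass between the $i$th factors. Since the sets are finite, there is no type to realize: a witness is requested by a single formula. For the same reason there is nothing to extract at the end. We can write down at the outset the formulas
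\[ \theta_i = \bigvee \Big\{ \bigwedge S \;:\; S \subseteq \Delta_i(\psi) \text{ and } \bigwedge S \text{ implies } \varphi \text{ over } T \Big\}, \]
and one of them is equivalent to $\varphi$. The only facts that we quote are the existence of ultrafilters and \Los's theorem.

The ingredients have a long history. Approximating an infinitary formula by finitary ones is the theme of \cite{Kei65}, and approximations indexed by a filter on sets of subformulas occur in Kueker's work \cite{Kue77}. Our formulas $\exists y \bigwedge S$ are a one-sided form of Hintikka's normal forms \cite{Hin53}, and they also appear in the definability lemma of \cite{HTK22}. Passing from finite back-and-forth conditions to an infinite one is familiar from Lindstr\"om's theorem \cite{Lin69}, and our ultrafilter is the one from the usual ultraproduct proof of compactness. What we contribute is the recursion defining $\Delta_i(\psi)$ and the resulting direct proof.

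With no further work, the argument gives a version for two theories.

\begin{restatable}{theorem}{separationtheorem}\label{theorem:separation}
Let $\Gamma$ be one of the classes $\exists_n$, $\forall_n$, and let $T_0$ and $T_1$ be finitary theories. If an $\mc{L}_{\infty,\omega}$ sentence $\psi$ in $\Gamma$ holds in every model of $T_0$ and in no model of $T_1$, then so does some finitary sentence in $\Gamma$.
\end{restatable}

\section{Preliminaries}

\subsection{Infinitary Formulas and Their Complexity}

The signature is arbitrary, and structures are nonempty. Formulas of $\mc{L}_{\infty,\omega}$ are built from atomic formulas using $\neg$, $\exists y$, $\forall y$, and the operations $\bigdoublewedge \Phi$ and $\bigdoublevee \Phi$, where $\Phi$ is any set of formulas with finitely many free variables in all. A formula is \emph{finitary} if each such $\Phi$ in it is finite, and then we write $\bigwedge$ and $\bigvee$. The empty conjunction is true and the empty disjunction is false. Two formulas are \emph{equivalent over $T$} if the same tuples satisfy them in each model of $T$.

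Following \cite{HTK22}, we let $\exists_n$ and $\forall_n$, for $n \geq 0$, be the least classes satisfying these rules.
\begin{enumerate}[label=(\alph*)]
\item Each class contains the atomic formulas.
\item Negation takes $\exists_n$ into $\forall_n$, and $\forall_n$ into $\exists_n$.
\item Each class is closed under $\bigdoublewedge$ and $\bigdoublevee$.
\item For $n \geq 1$, if $\eta$ is $\exists_n$ or $\forall_{n-1}$, then $\exists y\, \eta$ is $\exists_n$. Dually, if $\eta$ is $\forall_n$ or $\exists_{n-1}$, then $\forall y\, \eta$ is $\forall_n$.
\end{enumerate}
Replacing $\forall y\, \eta$ by $\neg \exists y \neg \eta$, and $\bigdoublewedge \Phi$ by $\neg \bigdoublevee \{\neg \eta : \eta \in \Phi\}$, keeps a formula in its class. We may therefore assume that the infinitary formula $\psi$ in our theorems is built with $\neg$, $\bigdoublevee$, and $\exists$ alone.

\subsection{Ultraproducts}

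Any family of subsets of a set $I$ with the finite intersection property is contained in an ultrafilter $U$ on $I$. A statement holds for \emph{almost all} $i$ if the set of $i$ for which it holds is in $U$. Given structures $\mc{A}_i$ for $i \in I$, each tuple $\ol{a}$ of the ultraproduct $\mc{A} = \prod_i \mc{A}_i / U$ is represented by a family of tuples $\ol{a}_i \in \mc{A}_i$, and we write $\ol{a} = [\ol{a}_i]$. See \cite[Section 4.1]{CK90} for these facts and the next one.

\begin{theorem}[\Los]\label{theorem:Los}
If $\theta(\ol{x})$ is finitary, then $\mc{A} \models \theta(\ol{a})$ if and only if $\mc{A}_i \models \theta(\ol{a}_i)$ for almost all $i$.
\end{theorem}

\section{Comparing Two Ultraproducts}\label{section:comparing}

\Los's theorem is false for infinitary formulas. If $a_k$ satisfies the predicate $P_k$ and no other $P_j$, then every $a_k$ satisfies $\bigdoublevee_j P_j(x)$, but $[a_k]$ does not when the ultrafilter on $\omega$ is nonprincipal. So we will not compare an ultraproduct with its factors. We will compare it with a second ultraproduct.

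\subsection{The Test Formulas}

Fix a formula $\psi$ built with $\neg$, $\bigdoublevee$, and $\exists$, and let $I$ be the set of all finite sets of subformulas of $\psi$. For $i \in I$, define $\Delta_i(\chi)$ by recursion on the subformulas $\chi$ of $\psi$:
\begin{enumerate}
\item $\Delta_i(\chi) = \{\chi\}$ if $\chi$ is atomic;
\item $\Delta_i(\neg \eta) = \{ \neg \theta : \theta \in \Delta_i(\eta) \}$;
\item $\Delta_i(\bigdoublevee \Phi) = \bigcup_{\eta \in \Phi \cap i} \Delta_i(\eta)$;
\item $\Delta_i(\exists y\, \eta) = \{ \exists y \bigwedge S : S \subseteq \Delta_i(\eta) \}$.
\end{enumerate}

\begin{example}
Let $\psi = \exists y \bigdoublevee_k R_k(x,y)$ and $i = \{R_0(x,y), R_1(x,y)\}$. Then $\Delta_i(\psi)$ consists of $\exists y\, R_0(x,y)$, $\exists y\, R_1(x,y)$, $\exists y\, (R_0(x,y) \wedge R_1(x,y))$, and a trivially true formula.
\end{example}

\begin{lemma}\label{lemma:syntax}
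$\Delta_i(\chi)$ is a finite set of finitary formulas whose free variables are among those of $\chi$. If $\chi$ lies in $\exists_n$ or in $\forall_n$, then the members of $\Delta_i(\chi)$ lie in the same class.
\end{lemma}

\begin{proof}
This is an induction on $\chi$. The union in (3) is finite because $i$ is finite. For the classes, the only clause to check is (4). Rule (d) places $\exists y\, \eta$ in $\exists_n$ when $\eta$ is $\exists_n$ or $\forall_{n-1}$. By induction and rule (c), $\bigwedge S$ is then in the same class as $\eta$, so (d) applies equally to $\exists y \bigwedge S$.
\end{proof}

\subsection{The Transfer Lemma}

The sets $\{ i \in I : \eta \in i \}$, for $\eta$ a subformula of $\psi$, have the finite intersection property. Fix an ultrafilter $U$ on $I$ containing them. Thus each subformula of $\psi$ belongs to almost all $i$.

\begin{lemma}\label{lemma:transfer}
Let $\mc{A} = \prod_i \mc{A}_i / U$ and $\mc{B} = \prod_i \mc{B}_i / U$, with tuples $\ol{a} = [\ol{a}_i]$ and $\ol{b} = [\ol{b}_i]$. Let $\chi(\ol{x})$ be a subformula of $\psi$, and suppose that for almost all $i$,
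\begin{equation}\tag{$*$}\label{eq:star}
\text{every formula in $\Delta_i(\chi)$ true of $\ol{a}_i$ in $\mc{A}_i$ is true of $\ol{b}_i$ in $\mc{B}_i$.}
\end{equation}
If $\mc{A} \models \chi(\ol{a})$, then $\mc{B} \models \chi(\ol{b})$.
\end{lemma}

\begin{proof}
We use induction on $\chi$, for all structures and tuples at once. The atomic case holds by the definition of the ultraproduct.

If $\chi = \neg \eta$, then \eqref{eq:star} for $\chi$ is the contrapositive of \eqref{eq:star} for $\eta$ with the two sides exchanged. By induction $\mc{B} \models \eta(\ol{b})$ implies $\mc{A} \models \eta(\ol{a})$, as required.

If $\chi = \bigdoublevee \Phi$, choose $\eta \in \Phi$ with $\mc{A} \models \eta(\ol{a})$. Almost all $i$ contain $\eta$, and for these $\Delta_i(\eta) \subseteq \Delta_i(\chi)$. So \eqref{eq:star} holds for $\eta$ for almost all $i$, and by induction $\mc{B} \models \eta(\ol{b})$.

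If $\chi = \exists y\, \eta(\ol{x},y)$, choose $c = [c_i]$ with $\mc{A} \models \eta(\ol{a},c)$. Let $S_i$ be the set of formulas in $\Delta_i(\eta)$ true of $(\ol{a}_i,c_i)$ in $\mc{A}_i$. The formula $\exists y \bigwedge S_i$ is in $\Delta_i(\chi)$ and is true of $\ol{a}_i$, so for almost all $i$ it is true of $\ol{b}_i$. Let $d_i \in \mc{B}_i$ be a witness for these $i$, and arbitrary for the others. Then for almost all $i$, \eqref{eq:star} holds for $\eta$ and the tuples $(\ol{a}_i,c_i)$ and $(\ol{b}_i,d_i)$. By induction $\mc{B} \models \eta(\ol{b},[d_i])$.
\end{proof}

\section{Applications of the Transfer Lemma}

In both proofs below, $I$, $\Delta_i$, and $U$ are those attached to $\psi$ in Section \ref{section:comparing}.

\subsection{The Main Theorem}

We recall the statement.

\maintheorem*

\begin{proof}
For $i \in I$, let $\theta_i$ be the disjunction of those formulas $\bigwedge S$, with $S \subseteq \Delta_i(\psi)$, which imply $\varphi$ over $T$. By Lemma \ref{lemma:syntax}, $\theta_i$ is a finitary formula in $\Gamma$, and it clearly implies $\varphi$ over $T$. It is enough to show that the converse implication holds for some $i$.

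Suppose not. For each $i$, choose $\mc{A}_i \models T$ and $\ol{a}_i \in \mc{A}_i$ satisfying $\varphi \wedge \neg \theta_i$. Let $S_i$ be the set of formulas in $\Delta_i(\psi)$ true of $\ol{a}_i$. Since $\ol{a}_i$ satisfies $\bigwedge S_i$ but not $\theta_i$, the formula $\bigwedge S_i$ is not a disjunct of $\theta_i$. So there are $\mc{B}_i \models T$ and $\ol{b}_i \in \mc{B}_i$ satisfying $\bigwedge S_i$ and $\neg \varphi$. In particular, \eqref{eq:star} holds for $\psi$ and every $i$.

By \Los's theorem, the ultraproducts $\mc{A}$ and $\mc{B}$ are models of $T$ with $\mc{A} \models \varphi(\ol{a})$ and $\mc{B} \models \neg\varphi(\ol{b})$. As $\varphi$ and $\psi$ are equivalent over $T$, we get $\mc{A} \models \psi(\ol{a})$ and $\mc{B} \models \neg\psi(\ol{b})$. This contradicts Lemma \ref{lemma:transfer}.
\end{proof}

\begin{remark}
Clauses (1)--(4) preserve more than the number of alternations. The formula $\theta_i$ uses only variables and atomic formulas that occur in $\psi$, and its quantifier rank is at most that of $\psi$. An atomic formula occurs positively (or negatively) in $\theta_i$ only if it occurs that way in $\psi$.
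\end{remark}

\subsection{Separating Two Theories}

The proof of Theorem \ref{theorem:separation} differs only in the choice of disjuncts.

\separationtheorem*

\begin{proof}
Let $\theta_i$ be the disjunction of those $\bigwedge S$, with $S \subseteq \Delta_i(\psi)$, which hold in no model of $T_1$. This is a finitary sentence in $\Gamma$, false in every model of $T_1$. Suppose that each $\theta_i$ fails in some $\mc{A}_i \models T_0$. Then the members of $\Delta_i(\psi)$ true in $\mc{A}_i$ hold together in some $\mc{B}_i \models T_1$. The two ultraproducts are models of $T_0$ and $T_1$ respectively, so $\psi$ holds in the first and fails in the second, contrary to Lemma \ref{lemma:transfer}.
\end{proof}

In particular, a finitary theory $T$ with the same models as an infinitary $\forall_n$ sentence has a set of finitary $\forall_n$ axioms: apply the theorem to $T$ and $\{\neg\varphi\}$ for each $\varphi \in T$. For $\Pi_n$ sentences of $\mc{L}_{\omega_1,\omega}$, this was proved in \cite{AGLRZ24}.

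\end{document}
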